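\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\efC}{\mathfrak{C}}
\newcommand{\efG}{\mathfrak{G}}
\newcommand{\efH}{\mathfrak{H}}
\newcommand{\efT}{\mathfrak{T}}
\newcommand{\mP}{\mathcal P}
\newcommand{\wt}{\widetilde}
\newcommand{\ovl}{\overline}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hilb}{{\bf Hilb}}
\newcommand{\bunG}{{\bf bun}_\efG(K,\Hilb)}
\newcommand{\sC}{{\it C*}-}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Tannaka duality for symmetric tensor presheaves\\and\\extreme positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

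\begin{abstract}
We give a short proof of Vasselli's Tannaka duality, which realizes the sections of a presheaf of symmetric tensor categories as Hilbert net bundles acted upon by a net bundle of compact groups. No earlier duality theorem, invariant theory or Haar measure is used. The orthogonal projection onto the spaces of arrows lies in a compact convex set of positive maps whose extreme points come from group elements, so the duality follows from the Krein--Milman theorem. We assume only stability under partial traces. This is automatic in the presence of conjugates, and we show that in the finite-dimensional setting of the theorem the duality fails without it.
\end{abstract}

\tableofcontents

\section{Introduction.}

Let $K$ be a poset, for instance a base for the topology of a spacetime. In Minkowski space the superselection sectors of a net of observables form the dual of a compact gauge group (\cite{DR90}). On curved spacetimes there are sectors that feel the topology (\cite{BR}), and Vasselli described them as the sections of a presheaf $\efT$ of symmetric tensor \sC categories over $K$ (\cite{VasQFT}). The main result of \cite{Vas}, Theorem 5.6 there, is a Tannaka duality for the category $\wt\efT$ of sections: an embedding of $\efT$ in a presheaf of categories of Hilbert spaces yields a group net bundle $\efG$ and a full symmetric tensor embedding
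\begin{equation}
\label{eq.main}
\wt\efT \ \to \ \bunG \ .
\end{equation}
As specified in \cite[\S 1]{Vas}, the groups are compact and the Hilbert spaces are finite-dimensional.

The proof in \cite{Vas} replaces $\efT$ by an auxiliary presheaf bundle, quotes from \cite{DR89} the duality for compact groups in each fibre, and glues the results. The difficulty lies in the quoted step, which is the whole theorem when $K$ is a point. The usual proofs of that step build an algebra of matrix coefficients, give it an involution, and obtain the group from Gelfand theory or from the theory of Hopf *-algebras (\cite{JS,Mug}; see \cite{Mal} for a short version that includes quantum groups). The most elementary proof that we know is due to Schrijver (\cite[Theorem 1]{Sch}). It treats the tensor powers of one Hilbert space, and uses the first fundamental theorem of invariant theory, Haar integration on $U(n)$, and the Stone--Weierstrass theorem on $U(n)/G$.

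\smallskip

In the present paper we prove (\ref{eq.main}), including the duality in the fibres, with no tools beyond linear algebra and the theorems of Tychonoff and Krein--Milman. Given a symmetric tensor category $A$ of Hilbert spaces, we consider the unital positive maps $\Phi$ on the spaces of linear operators that commute with composition by arrows of $A$ and with tensoring by identities. An extreme $\Phi$ preserves tensor products. Since a rank one operator is the tensor product of a vector and a covector, this forces
\[
\Phi(t) \ = \ g\,t\,g^*
\]
for an element $g$ of the Tannaka group $G$. So a $G$-intertwiner is fixed by every $\Phi$. The orthogonal projection onto $A$ is one of these maps, hence the intertwiner lies in $A$. To pass to presheaves we apply this to the values of global arrows, which makes the auxiliary presheaf bundle unnecessary.

\smallskip

A word on the hypotheses. The statement in \cite{Vas} does not mention conjugates, although the duality of \cite{DR89} concerns categories that have them. Read with no further assumption it is false, even over a point (Example \ref{ex.no}). We prove it when the arrows are stable under partial traces. This always holds if $\wt\efT$ has conjugates, so for all DR-presheaves in the sense of \cite{Vas}. It is also necessary for the existence of any embedding (\ref{eq.main}), see Prop.\ref{prop.nec}. Thus, in its finite-dimensional setting, the theorem is proved in every case in which it is true. Direct sums, subobjects and finite generation are not required.

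\smallskip

Several ingredients come from earlier work. Stability under partial traces is the categorical form of Schrijver's closure under contractions, and Theorem \ref{thm.fibre} for one generating object is essentially his theorem. The way in which we factorize extreme points adapts the proofs of de Finetti's theorem by Hewitt--Savage and St{\o}rmer (\cite{HS,Sto}). Bischoff, Del Vecchio and Giorgetti obtain compact hypergroups and groups as the extreme bimodular completely positive maps of a subfactor, by identifying them with the characters of a commutative \sC algebra (\cite{BDG}); here no such algebra is needed. The Hilbert net bundles and the gluing argument of \S\ref{sec.dual} are those of \cite{Vas}.

\smallskip

The plan is the following. Section \ref{sec.back} collects the definitions. Section \ref{sec.fibre} proves the duality in one fibre. Section \ref{sec.dual} proves the main theorem (Theorem \ref{thm.dual}) and shows that the same argument gives the particular gauge group of \cite{Vas}. The appendix, which is not used in the proof, shows that the hypothesis cannot be weakened.

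\section{Notation and preliminaries.}
\label{sec.back}

We follow the conventions of \cite{Vas}. The poset $K$ is connected, and scalar products are linear in the second variable.

\medskip

\noindent{\bf Categories.} Tensor \sC categories are strict. We write $\iota$ for the unit, $\rho\sigma$ for the product of objects and $(\rho,\sigma)$ for the space of arrows from $\rho$ to $\sigma$; the unit is \emph{simple} if $(\iota,\iota)=\bC$. A \emph{symmetric tensor functor} is a linear *-functor preserving product, unit and symmetry. It is an \emph{embedding} if it is injective on each space of arrows, and \emph{full} if it is surjective on each of them. A category \emph{has conjugates} if for each $\tau$ there are $\ovl\tau$, $w\in(\iota,\ovl\tau\tau)$ and $\ovl w\in(\iota,\tau\ovl\tau)$ with
\begin{equation}
\label{eq.conj}
(1_\tau\otimes w^*)(\ovl w\otimes 1_\tau)=1_\tau
\ \ , \ \
(1_{\ovl\tau}\otimes \ovl w^*)(w\otimes 1_{\ovl\tau})=1_{\ovl\tau} \ .
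\end{equation}
The category $\Hilb$ of Hilbert spaces has unit $\bC$, and its symmetry is the flip $\vartheta$. We regard a vector $\xi\in H$ as an arrow $\bC\to H$, so that $\langle\xi,\eta\rangle=\xi^*\eta$.

\medskip

\noindent{\bf Presheaves.} A \emph{symmetric tensor presheaf} $\efT=(T,r)^K$ consists of small symmetric tensor \sC categories $T_a$, $a\in K$, and symmetric tensor embeddings $r_{ab}:T_b\to T_a$, $a\le b$, with $r_{aa}=\mathrm{id}$ and $r_{ab}r_{bc}=r_{ac}$. The \emph{category of sections} $\wt\efT$ has as objects the families $\rho=\{\rho_a\}$ with $r_{ab}(\rho_b)=\rho_a$, and as arrows the families $t=\{t_a\in(\rho_a,\sigma_a)\}$ with $r_{ab}(t_b)=t_a$. All operations are performed fibrewise. For a \emph{DR-presheaf}, $\wt\efT$ has conjugates by definition.

A \emph{Hilbert presheaf} $\efC=(C,R)^K$ is a symmetric tensor presheaf such that each $C_a$ is a full symmetric tensor subcategory of $\Hilb$ and each $R_{ab}$ is full. An \emph{embedding} $I:\efT\to\efC$ is a family of symmetric tensor embeddings $I_a:T_a\to C_a$ with $I_ar_{ab}=R_{ab}I_b$.

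\medskip

\noindent{\bf Net bundles and gauge actions.} A \emph{Hilbert net bundle} $\efH$ consists of Hilbert spaces $H^a$ and unitaries $\jmath_{ba}:H^a\to H^b$, $a\le b$, with $\jmath_{cb}\jmath_{ba}=\jmath_{ca}$. A morphism $\efH\to\efH'$ is a family of operators $f_a$ with $f_b\jmath_{ba}=\jmath'_{ba}f_a$. A \emph{group net bundle} $\efG=(G,i)_K$ is defined in the same way, with topological groups $G_a$ and isomorphisms $i_{ba}$. A \emph{gauge action} of $\efG$ on $\efH$ is a family of continuous unitary representations $\alpha_a$ of $G_a$ on $H^a$ such that
\begin{equation}
\label{eq.gauge}
\alpha_b(i_{ba}(g)) \ = \ \jmath_{ba}\,\alpha_a(g)\,\jmath_{ba}^*
\ \ , \ \ g\in G_a \ , \ a\le b \ .
\end{equation}
The category $\bunG$ has as objects the Hilbert net bundles with a gauge action. Its arrows, the \emph{$\efG$-morphisms}, are the morphisms that intertwine the actions in each fibre. Tensor product and symmetry are again fibrewise.

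\section{Concrete categories and group duals.}
\label{sec.fibre}

By a \emph{concrete category} $A$ we mean the following data: a monoid of objects; Hilbert spaces $H_\rho$ with $H_\iota=\bC$ and $H_{\rho\sigma}=H_\rho\otimes H_\sigma$; and linear subspaces
\[
A(\rho,\sigma)\ \subseteq\ B(\rho,\sigma):=B(H_\rho,H_\sigma)
\]
that contain identities and flips and are stable under composition, adjoints and tensor products. Operators always carry their labels $\rho,\sigma$, even when different objects have the same Hilbert space. The \emph{Tannaka group} $G(A)$ consists of the families of unitaries $g=\{g_\rho\in UH_\rho\}$ such that
\begin{equation}
\label{eq.G}
g_{\rho\sigma}=g_\rho\otimes g_\sigma
\ \ , \ \
g_\sigma\,u\,g_\rho^*=u
\ \ , \ \ \forall \rho,\sigma \ , \ u\in A(\rho,\sigma) \ .
\end{equation}
When the $H_\rho$ are finite-dimensional it is compact, being closed in $\prod_\rho UH_\rho$.

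\begin{defn}
A concrete category $A$ is \textbf{trace-closed} if each $H_\rho$ is finite-dimensional and the partial traces
\[
\Tr_\tau:B(\rho\tau,\sigma\tau)\to B(\rho,\sigma)
\ \ , \ \
t\otimes s\mapsto \Tr(s)\,t \ ,
\]
map $A(\rho\tau,\sigma\tau)$ into $A(\rho,\sigma)$.
\end{defn}

\begin{lem}
\label{lem.conj}
A concrete category with conjugates is trace-closed.
\end{lem}

\begin{proof}
Write $\ovl w=\sum_i e_i\otimes\eta_i$, where $\{e_i\}$ is an orthonormal basis of $H_\tau$. The first equation in (\ref{eq.conj}) says that $w^*(\eta_i\otimes\xi)=\langle e_i,\xi\rangle$ for all $\xi\in H_\tau$. Hence $\|w\|\,\|\eta_i\|\ge1$, and since $\sum_i\|\eta_i\|^2<\infty$ the basis is finite. Moreover $w^*\vartheta(s\otimes1_{\ovl\tau})\ovl w=\sum_i\langle e_i,se_i\rangle=\Tr(s)$ for $s\in B(\tau,\tau)$. By linearity
\[
\Tr_\tau(f)\ =\ (1_\sigma\otimes w^*\vartheta)\,(f\otimes1_{\ovl\tau})\,(1_\rho\otimes\ovl w)
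\ \ , \ \ f\in B(\rho\tau,\sigma\tau) \ ,
\]
and this lies in $A$ when $f$ does.
\end{proof}

\noindent{\bf Positive maps.} Fix a trace-closed $A$. We call \emph{sum} a finite direct sum $X=H_{\rho_1}\oplus\dots\oplus H_{\rho_n}$. The tensor product of two sums is a sum, and an operator between sums is a matrix with entries in the spaces $B(\rho,\sigma)$. A family $\Phi$ of linear maps $B(\rho,\sigma)\to B(\rho,\sigma)$, one for each pair of objects, acts on such matrices entry by entry. Let $\mP$ be the convex cone of the families such that
\begin{itemize}
\item[(P1)] $\Phi$ is a positive map on $B(X)$, for every sum $X$;
\item[(P2)] $\Phi(u\,t\,v)=u\,\Phi(t)\,v$, for all arrows $u,v$ of $A$ composable with $t$;
\item[(P3)] $\Phi(t\otimes1_\tau)=\Phi(t)\otimes1_\tau$, for every object $\tau$.
\end{itemize}
Property (P1) for $H_\rho\oplus H_\sigma$ gives $\Phi(t^*)=\Phi(t)^*$. Since $A$ contains the flips, (P2) and (P3) give
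\begin{equation}
\label{eq.left}
\Phi(1_\tau\otimes t)\ =\ 1_\tau\otimes\Phi(t) \ .
\end{equation}
Put $c(\Phi):=\Phi(1_\iota)\ge0$. By (P3) we have $\Phi(1_X)=c(\Phi)1_X$ on each sum, so positivity, applied to real and imaginary parts, gives
\begin{equation}
\label{eq.bound}
\|\Phi(t)\|\ \le\ 2\,c(\Phi)\,\|t\| \ .
\end{equation}
By Tychonoff's theorem, the convex set
\[
\Omega\ :=\ \{\Phi\in\mP \ : \ c(\Phi)=1\}
\]
is therefore compact in the topology of pointwise convergence.

\begin{lem}[Extreme points]
\label{lem.ext}
For every extreme point $\Phi$ of $\Omega$ there is $g\in G(A)$ such that $\Phi(t)=g_\sigma\,t\,g_\rho^*$ for all $\rho,\sigma$ and $t\in B(\rho,\sigma)$.
\end{lem}

\begin{proof}
Fix a sum $Z$ and a unit vector $\xi\in Z$. For $s\in B(Z)$ define
\[
\Phi_s(t)\ :=\ (\xi^*\otimes1_\sigma)\,\Phi(s\otimes t)\,(\xi\otimes1_\rho)
\ \ , \ \ t\in B(\rho,\sigma) \ .
\]
If $s\ge0$ then $\Phi_s\in\mP$. Indeed, (P1) holds because $s\otimes t\ge0$ on the sum $Z\otimes X$ when $t\ge0$ on $X$; (P2) holds because $s\otimes utv=(1\otimes u)(s\otimes t)(1\otimes v)$; and (P3) follows from (P3) for $\Phi$.

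Let $0\le s\le1$. By (\ref{eq.left}) we have $\Phi=\Phi_1=\Phi_s+\Phi_{1-s}$, and extremality gives
\[
\Phi_s\ =\ c(\Phi_s)\,\Phi\ =\ \langle\xi,\Phi(s)\xi\rangle\,\Phi \ .
\]
(If $c(\Phi_s)$ is $0$ or $1$, one of the two summands vanishes by (\ref{eq.bound}), and the equality still holds.) Such operators $s$ span $B(Z)$, so polarizing in $\xi$ we find
\begin{equation}
\label{eq.mult}
\Phi(s\otimes t)\ =\ \Phi(s)\otimes\Phi(t) \ .
\end{equation}
Taking matrices with one non-zero entry, we see that (\ref{eq.mult}) holds for $s$ in any $B(\rho',\sigma')$.

Let $g_\rho$ be the action of $\Phi$ on $B(\iota,\rho)=H_\rho$. Applied to two vectors, (\ref{eq.mult}) gives $g_{\rho\sigma}=g_\rho\otimes g_\sigma$. For $\eta\in H_\sigma$ and $\zeta\in H_\rho$ we have $\eta\zeta^*=\eta\otimes\zeta^*$, so (\ref{eq.mult}) also gives $\Phi(\eta\zeta^*)=(g_\sigma\eta)(g_\rho\zeta)^*$. By linearity $\Phi(t)=g_\sigma tg_\rho^*$ for all $t$. Now $\Phi(1_\rho)=1_\rho$ shows that $g_\rho$ is unitary, and by (P2) $\Phi(u)=u\,\Phi(1_\rho)=u$ for $u\in A(\rho,\sigma)$. Thus $g\in G(A)$.
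\end{proof}

\begin{thm}[Duality in one fibre]
\label{thm.fibre}
If $A$ is trace-closed, then $A(\rho,\sigma)$ is the space of all $G(A)$-intertwiners from $H_\rho$ to $H_\sigma$.
\end{thm}

\begin{proof}
Arrows of $A$ are intertwiners by (\ref{eq.G}). Conversely, an intertwiner is fixed by the extreme points of $\Omega$, by Lemma \ref{lem.ext}, and hence by every element of $\Omega$, by the Krein--Milman theorem. So it suffices to show that $\Omega$ contains the family $E$ of orthogonal projections of $B(\rho,\sigma)$ onto $A(\rho,\sigma)$, for the scalar product $\Tr(s^*t)$.

Clearly $c(E)=1$. A linear map that preserves $A$, and whose adjoint preserves $A$, commutes with $E$. The adjoint of $t\mapsto utv$ is $t\mapsto u^*tv^*$, and that of $t\mapsto t\otimes1_\tau$ is $\Tr_\tau$; this proves (P2) and (P3). On a sum $X$, $E$ is the orthogonal projection of $B(X)$ onto the *-algebra of matrices with entries in $A$. For $t\ge0$ the operator $E(t)$ is self-adjoint, its negative part $n\ge0$ lies in this algebra, and
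\[
-\Tr(n^2)\ =\ \Tr(nE(t))\ =\ \Tr(nt)\ \ge\ 0 \ .
\]
So $n=0$, which proves (P1).
\end{proof}

\section{Symmetric tensor presheaves: duality and gauge groups.}
\label{sec.dual}

\noindent{\bf The duality theorem.} Let $I:\efT\to\efC$ be an embedding. For each $a\in K$ we get a concrete category $A_a$, whose objects are the sections of $\efT$, by setting
\begin{equation}
\label{eq.A}
H^a_\rho:=I_a(\rho_a)
\ \ , \ \
A_a(\rho,\sigma):=\{I_a(t_a) \ : \ t\in(\rho,\sigma)\} \ .
\end{equation}
We say that $I$ is \emph{trace-closed} if each $A_a$ is. By Lemma \ref{lem.conj}, \emph{every} embedding is trace-closed when $\wt\efT$ has conjugates. Since $R_{ab}I_b(t_b)=I_a(t_a)$, we have
\begin{equation}
\label{eq.stable}
A_a(\rho,\sigma)\subseteq I_a\big((\rho_a,\sigma_a)\big)
\ \ , \ \
R_{ab}\big(A_b(\rho,\sigma)\big)=A_a(\rho,\sigma)
\ \ , \ \ a\le b \ .
\end{equation}

\begin{thm}[Tannaka duality]
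\label{thm.dual}
Let $\efT$ be a symmetric tensor presheaf with simple units and $I:\efT\to\efC$ a trace-closed embedding, for instance any embedding of a DR-presheaf. Then there are a net bundle $\efG$ of compact groups and a full symmetric tensor embedding $\wt\efT\to\bunG$.
\end{thm}

\begin{proof}
Let $a\le b$. The full embedding $R_{ab}$ maps $H^b_\rho=(\bC,H^b_\rho)$ bijectively onto $H^a_\rho$, and it preserves the scalar products $\xi^*\eta$. Let $\jmath^\rho_{ba}:H^a_\rho\to H^b_\rho$ be the inverse of this unitary. By the presheaf relations, $\efH_\rho:=(H_\rho,\jmath^\rho)_K$ is a Hilbert net bundle. Applying $R_{ab}$ to vectors of the form $\xi\otimes\eta$ and $f\xi$, we find
\begin{equation}
\label{eq.j}
\jmath^{\rho\sigma}_{ba}=\jmath^\rho_{ba}\otimes\jmath^\sigma_{ba}
\ \ , \ \
R_{ab}(f)=(\jmath^\sigma_{ba})^*\,f\,\jmath^\rho_{ba}
\ \ , \ \ f\in B(H^b_\rho,H^b_\sigma) \ .
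\end{equation}
In particular, a family $\{f_a\}$ is a morphism $\efH_\rho\to\efH_\sigma$ exactly when $R_{ab}(f_b)=f_a$ for all $a\le b$.

Put $G_a:=G(A_a)$. By (\ref{eq.stable}) and (\ref{eq.j}), the unitaries $\jmath^\rho_{ba}$ respect tensor products and conjugate $A_a$ onto $A_b$. Hence
\[
i_{ba}(g)_\rho\ :=\ \jmath^\rho_{ba}\,g_\rho\,(\jmath^\rho_{ba})^*
\]
defines isomorphisms $i_{ba}:G_a\to G_b$ of compact groups, and a group net bundle $\efG$. This formula is also the condition (\ref{eq.gauge}) for $g\mapsto g_\rho$ to be a gauge action on $\efH_\rho$. We obtain a *-functor
\[
\wt\efT\to\bunG
\ \ , \ \
\rho\mapsto\efH_\rho
\ \ , \ \
t\mapsto\{I_a(t_a)\} \ .
\]
By (\ref{eq.G}) and (\ref{eq.j}) we have $\efH_{\rho\sigma}=\efH_\rho\otimes\efH_\sigma$, gauge actions included. Since each $I_a$ is a symmetric tensor embedding, so is our functor.

To see that it is full, let $\{f_a\}:\efH_\rho\to\efH_\sigma$ be a $\efG$-morphism. By Theorem \ref{thm.fibre} each $f_a$ lies in $A_a(\rho,\sigma)$, so $f_a=I_a(t_a)$ for some $t_a\in(\rho_a,\sigma_a)$. For $a\le b$,
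\[
I_a(r_{ab}(t_b))\ =\ R_{ab}(f_b)\ =\ f_a\ =\ I_a(t_a) \ .
\]
As $I_a$ is injective on arrows, $\{t_a\}$ is an arrow of $\wt\efT$, and its image is $\{f_a\}$.
\end{proof}

\noindent{\bf The gauge group.} The group used above is the Tannaka group of the category of sections itself (compare \cite[\S 5]{VasG}). In \cite{Vas} the group is defined by locally given arrows, and it can be smaller. Our proof yields this group as well.

For $a\le b$ the map $R_{ab}:B(H^b_\rho,H^b_\sigma)\to B(H^a_\rho,H^a_\sigma)$ is bijective. We call \emph{transport} any finite, possibly empty, composition of such maps and of their inverses. Let $M_a(\rho,\sigma)$ be the space of those $f\in B(H^a_\rho,H^a_\sigma)$ that are carried into $I_o((\rho_o,\sigma_o))$ by every transport from $a$ to any $o\in K$. Transports preserve all the operations, so $M_a$ is a concrete category containing $A_a$. By construction, $\{M_a\}$ is the largest family satisfying (\ref{eq.stable}).

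\begin{cor}
If each $M_a$ is trace-closed, in particular if $\wt\efT$ has conjugates, then the conclusion of Theorem \ref{thm.dual} holds with $G_a=G(M_a)$. Moreover, $M_a(\rho,\sigma)$ is the space of $G_a$-intertwiners.
\end{cor}

\begin{proof}
Conjugates in $\wt\efT$ give conjugates in $M_a\supseteq A_a$, so Lemma \ref{lem.conj} applies. The proof of Theorem \ref{thm.dual} used only that the $A_a$ are trace-closed, contain the operators in (\ref{eq.A}) and satisfy (\ref{eq.stable}), so it applies to the $M_a$. The last assertion is Theorem \ref{thm.fibre}.
\end{proof}

\begin{rem}
The groups of \cite{Vas} are the $G(L_a)$, where $L_a$ is the image under $I_a$ of the arrows that extend to a section over $\{o:o\ge a\}$. We always have $M_a\subseteq L_a$, because for $f$ in $M_a$ the operators $R_{ao}^{-1}(f)$, $o\ge a$, glue as in the proof above. The construction of \cite{Vas} requires $\{L_a\}$ to satisfy (\ref{eq.stable}). Whenever it does, $L_a=M_a$ by maximality, so the two gauge groups coincide. This is the case if the $r_{ab}$ are full.

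In general (\ref{eq.stable}) can fail for $\{L_a\}$, a point overlooked in the proof of \cite[Prop.3.4]{Vas}. Take $K=\{e,a,b\}$ with $e<a$ and $e<b$. Let $T_b$ be the dual of $\mathbb Z_2$, and let $T_a=T_e$ have the same objects, with all linear maps as arrows. Then $L_a$ contains all linear maps and $L_e$ only the equivariant ones. This is why we use $M_a$.
\end{rem}

\appendix

\section{Appendix: Necessity of partial traces.}

\begin{prop}
\label{prop.nec}
Let $I:\efT\to\efC$ be an embedding such that the spaces $H^a_\rho$ are finite-dimensional. If for some group net bundle $\efG$ there is a full symmetric tensor embedding $J:\wt\efT\to\bunG$, not necessarily induced by $I$, then $I$ is trace-closed.
\end{prop}

\begin{proof}
We express partial traces through antisymmetrizers, a device familiar from \cite{DR89}. Let $\dim H=d\ge1$ and let $P$ be the projection of $H^{\otimes d}$ onto the line $\Lambda^dH$. For $s\in B(H)$, let $s_k$ be $s$ acting on the $k$-th factor. Then $\sum_ks_kP=\Tr(s)P$, and the operators $Ps_kP$ all coincide, so $d\,Ps_1P=\Tr(s)P$. By linearity, for any $f:X\otimes H\to Y\otimes H$,
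\begin{equation}
\label{eq.det}
\Tr_H(f)\otimes P\ =\ d\,(1_Y\otimes P)\,(f\otimes1_H^{\otimes(d-1)})\,(1_X\otimes P) \ .
\end{equation}

Fix $a\in K$ and an arrow $t\in(\rho\tau,\sigma\tau)$ of $\wt\efT$. We may assume $d:=\dim H^a_\tau\ge1$. Let $p_n\in(\tau^n,\tau^n)$ be the antisymmetrizer defined by the symmetry of $\wt\efT$. As $K$ is connected, an arrow of $\wt\efT$ is determined by its value at $a$, so $p_d\ne0$ and $p_{d+1}=0$. Since $J$ is a symmetric tensor embedding, the fibres of $J(\tau)$ also have dimension $d$.

For unitaries $u,v,z$ we have $\Tr_H\big((v\otimes z)^*f(u\otimes z)\big)=v^*\Tr_{H'}(f)\,u$, where $z:H\to H'$. Hence the fibrewise partial traces of $J(t)$ form a $\efG$-morphism. By fullness it equals $J(t')$ for some $t'\in(\rho,\sigma)$. By (\ref{eq.det}) and injectivity of $J$,
\[
t'\otimes p_d\ =\ d\,(1_\sigma\otimes p_d)\,(t\otimes1_{\tau^{d-1}})\,(1_\rho\otimes p_d) \ .
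\]
Evaluating at $a$, applying $I_a$ and using (\ref{eq.det}) again, we get $I_a(t'_a)\otimes P=\Tr_\tau(I_a(t_a))\otimes P$. So $\Tr_\tau(I_a(t_a))=I_a(t'_a)$ lies in $A_a(\rho,\sigma)$.
\end{proof}

The condition is strictly weaker than the existence of conjugates: the tensor powers of the defining representation of $U(d)$ form a trace-closed category without conjugates. On the other hand, it does not follow from simplicity of the unit.

\begin{ex}
\label{ex.no}
Let $K$ be a point and $H$ a one-dimensional Hilbert space. Take as objects the integers $n\ge0$ under addition, with $H_n:=H^{\otimes n}$. Put $A(m,n):=B(H_m,H_n)$ if $m,n$ are both zero or both positive, and $A(m,n):=0$ otherwise. This is a symmetric tensor \sC category with simple unit, embedded in $\Hilb$. The partial trace maps $A(1,2)$ onto $B(H_0,H_1)\ne0$, whereas $A(0,1)=0$. By Prop.\ref{prop.nec} there is no full embedding (\ref{eq.main}). In direct terms, the object $1$ would be sent to a character $\chi$ of the group; $A(1,2)\ne0$ forces $\chi=\chi^2$, so $\chi$ is trivial, and then fullness contradicts $A(0,1)=0$.
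\end{ex}

\end{document}
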